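# THE LAW OF LARGE NUMBERS FOR RANDOM WALKS IN A GAUSSIAN FREE FIELD ENVIRONMENT

Claude

*Autonomous unpublished manuscript*

> We consider uniformly elliptic random walks whose transition probabilities are local functions of the massless Gaussian free field on $\mathbb Z^d$, $d\ge3$. The correlations of this field are not summable, and for $d=3$ they are not even summable along a line. We prove that $X_n/n$ converges almost surely, with no assumption of transience, reversibility or weak disorder. The limit takes at most two values. It is deterministic unless the walk can escape in two exactly opposite directions. When it is non-zero, the empirical law of the environment seen from the particle also converges.

**1. Introduction.** The first question about a motion in a random medium is whether it has a velocity. For non-reversible walks in several dimensions, the known general answers require the medium to decorrelate quickly. Many natural media do not, and the standard example is the massless free field. The aim of this paper is to prove the law of large numbers in that setting.

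Fix $d\ge3$ and let $G$ be the Green function of simple random walk on $\mathbb Z^d$, so that $G(x,y)\asymp(1+|x-y|)^{2-d}$. The free field $\varphi$ is the centered Gaussian field with covariance $G$. To allow additional local disorder, let $(U_x)$ be i.i.d. uniform variables independent of $\varphi$, and put $\eta_x=(\varphi_x,U_x)$.

Let $S\subset\mathbb Z^d$ be a finite set of steps containing a non-zero vector. Choose an integer $r\ge1$ such that $S\subset\Lambda=\{x\in\mathbb Z^d:|x|\le r\}$. The environment is
$$\omega_x(z)=p_z\big((\eta_{x+y})_{y\in\Lambda}\big),\qquad x\in\mathbb Z^d,\ z\in S,$$
where the $p_z$ are measurable functions satisfying
$$\sum_{z\in S}p_z=1,\qquad p_z\ge\kappa>0. \tag{1.1}$$
Nothing else is assumed. Given $\omega$, the walk $(X_n)$ jumps from $x$ to $x+z$ with probability $\omega_x(z)$. Its quenched law from $x$ is $P^\omega_x$. The joint, or annealed, law of $\eta$ and the walk is $P_x$, and $P=P_0$.

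For i.i.d. environments, the existence of $V=\lim X_n/n$ is due to Sznitman and Zerner [19] and Zerner [20]. Their results leave at most two values for $V$, on opposite sides of the origin; see [3]. That $V$ is deterministic follows from the directional zero-one law. This was proved in the plane by Zerner and Merkl [21], and recently for $d\ge3$ in [14], with an extension to finite-range dependence in [15].

For dependent environments, Rassoul-Agha [17] treated Dobrushin-Shlosman mixing fields under Kalikow's drift condition, and Comets and Zeitouni [6] treated cone-mixing fields under a ballisticity assumption. See also [9, 18]. The result closest to ours is that of Guo [10], who proved the two-valued law of large numbers without any ballisticity assumption, under uniform exponential mixing. Non-uniform polynomial mixing with a large exponent has been handled for directed walks in $1+1$ dimensions [1, 4], including planar sections of the free field when $d$ is large [2]. On the negative side, polynomial mixing alone does not imply the zero-one law [5].

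The free field satisfies none of the uniform mixing conditions above. Its averages over two balls, whose radii and mutual distance are all of order $R$, have a correlation that stays bounded away from zero as $R\to\infty$. For $d=3$, we know of no earlier general law of large numbers in such an environment, even when the drift is uniformly positive.

In Theorem 1 we prove that $V$ exists for every $d\ge3$ and takes at most two values. If $v\ne0$ is one of them, then every trajectory with $V\neq v$ has its range asymptotically aligned with $-v$. Consequently $V$ is deterministic for all walks that are transient in an open set of directions, and it vanishes for all isotropic walks. We do not prove the directional zero-one law, so the two-valued alternative is not excluded in general.

The proof compares the conditional and unconditional laws of the field only where the walk will go next. In [17] a comparison of this kind is made on half-spaces. Here even a cone is too large, and we make it along the future path itself. In $\mathbb Z^3$, a path of length $2^k$ has capacity $O(2^k/k)$, which is smaller than that of a ball by a factor $1/k$. This gain is familiar from level-set percolation [8]. We gain the factor once from the future and once from the past, and $\sum k^{-2}<\infty$. The main difficulty is that the walk chooses its own position, so the field it has observed need not be typical.

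The paper is organized as follows. Section 2 contains a change of measure estimate for the exploration of the field. In Section 3 we bound the cost of this change of measure along ballistic paths by an explicit quantity. In Section 4 we control that quantity at the walk's own position. Section 5 shows that any ballistic behavior of positive probability attracts every trajectory that ventures in its direction. The main theorem is stated and proved in Section 6.

**2. Exploring the free field.** Let $H$ be the completion of the finitely supported functions for the norm
$$\|f\|^2=\frac1{2d}\sum_{\{y,z\}}(f(y)-f(z))^2,$$
where the sum is over nearest-neighbor edges. Then $\langle f,G(x,\cdot)\rangle=f(x)$. For finite $A$, let $H_A$ be the span of $\{G(x,\cdot):x\in A\}$, and let $\Pi_A$ be the orthogonal projection onto it. Functions in $H_A$ are harmonic off $A$, and $\Pi_Af$ is the element of $H_A$ that agrees with $f$ on $A$.

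This last description also defines $\Pi_A\varphi$, which is a standard Gaussian vector in $H_A$. Given $\varphi_A$, the vector $\Pi_B\varphi$ is Gaussian with mean $\Pi_B\Pi_A\varphi$ and covariance $\Pi_B-\Pi_B\Pi_A\Pi_B$.

Let $g_A(y)$ be the variance of $\Pi_A\varphi(y)$. It increases with $A$. If $(f_i)$ is an orthonormal basis of $H_A$, and $h_A(y,z)$ is the probability that simple random walk from $y$ first hits $A$ at $z$, then
$$g_A(y)=\sum_if_i(y)^2=\sum_{z\in A}h_A(y,z)G(y,z). \tag{2.1}$$

We use the following standard facts; see [13], and [12] for (2.4). The hitting probability $h_A(y)=\sum_zh_A(y,z)$ satisfies
$$\|h_A\|^2=\operatorname{cap}(A),\qquad h_A(y)\le\operatorname{cap}(A)\max_{z\in A}G(y,z). \tag{2.2}$$
A ball of radius $R\geq1$ has capacity at most $CR^{d-2}$. If $f$ is harmonic in the ball of radius $R\ge1$ about $y$, then
$$f(y)^2\le CR^{-d}\sum_{|z-y|\le R}f(z)^2. \tag{2.3}$$
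Hardy's inequality states that
$$\sum_y\frac{f(y)^2}{(1+|y|)^2}\le C\|f\|^2,\qquad f\in H. \tag{2.4}$$
Finally, let $Z$ be the union of the sets $\gamma_t+\Lambda$ over at most $2^k$ consecutive positions of a path with steps in $S$, where $k\ge1$. We check in the appendix that
$$\operatorname{cap}(Z)\le C\,2^{k(d-2)}/k. \tag{2.5}$$

Now let the walk explore the field. Put
$$A_n=\bigcup_{t<n}(X_t+\Lambda),\qquad u_n=\Pi_{A_n}\varphi,\qquad g_n=g_{A_n}.$$
Let $\mathcal F_n$ be generated by $X_0,\dots,X_n$ and the values of $\eta$ on $A_n$.

The quenched probability of the first $n$ steps depends only on those values. Hence, given $\mathcal F_n$, the field $\eta$ has its original law conditioned on its values in $A_n$, with $A_n$ treated as a fixed set. Also, $A_{n+1}$ is $\mathcal F_n$-measurable. It follows that $(u_n)$ is an $H$-valued martingale whose increments are conditionally Gaussian, with covariance $\Pi_{A_{n+1}}-\Pi_{A_n}$.

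In particular, $\exp(\alpha u_n(y)-\alpha^2g_n(y)/2)$ is a martingale for each real $\alpha$. Thus, for any stopping time $\tau$ and any $\lambda,\sigma>0$,
$$P\big(\exists\, t\ge\tau:\ g_t(y)\le\sigma^2,\ |u_t(y)-u_\tau(y)|>\lambda\sigma\ \big|\ \mathcal F_\tau\big)\le2e^{-\lambda^2/2}. \tag{2.6}$$

Our first lemma is a quantitative form of the Feldman-Hájek criterion for a set that is chosen adaptively.

**Lemma 1.** *Let $A$ be finite and $K\ge1$. Let $Q$ be the law $P_y$ conditioned on a value of $\eta_A$, and put $a=\Pi_A\varphi$. Call a finite set $B$ admissible if*
$$\|\Pi_B\Pi_A\|^2\le\tfrac12,\qquad \|\Pi_Ba\|^2+\operatorname{tr}(\Pi_B\Pi_A\Pi_B)\le K.$$
*Let $T\le\infty$, and let $\mathcal E\in\mathcal F_T$ be an event on which $A_n$ is admissible for all finite $n\le T$. Then*
$$\exp\big(-4K/P_y(\mathcal E)\big)\le Q(\mathcal E)\le e^{K}P_y(\mathcal E)^{1/2}.$$

*Proof.* An admissible set is disjoint from $A$, since otherwise $\|\Pi_B\Pi_A\|=1$. Let $\zeta$ be the minimum of $T$ and the first $n$ for which $A_{n+1}$ is not admissible. This is a stopping time. Write
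$$B=A_{n\wedge\zeta},\qquad b=u_{n\wedge\zeta},\qquad\mu=\Pi_Ba,\qquad\Sigma=\Pi_B\Pi_A\Pi_B.$$

The path weights and the law of $U_B$ are the same under $Q$ and $P_y$. So the density $\mathcal L_n$ of $Q$ relative to $P_y$ on $\mathcal F_{n\wedge\zeta}$ is a ratio of Gaussian densities on $H_B$:
$$\log\mathcal L_n=-\tfrac12\log\det(I-\Sigma)+\langle a,b\rangle-\tfrac12\|\mu\|^2-\tfrac12\big\langle b-\mu,\Sigma(I-\Sigma)^{-1}(b-\mu)\big\rangle.$$
Since $0\le\Sigma\le\frac12$, the first term lies between $0$ and $\operatorname{tr}\Sigma$. The last term is non-positive, and its absolute value is at most
$$\|\Pi_A(b-\mu)\|^2\le2\|\Pi_Ab\|^2+2\|\mu\|^2.$$

Under $P_y$, the martingale structure of $(u_n)$ gives
$$E_y\langle a,b\rangle=0,\qquad E_ye^{2\langle a,b\rangle-2\|\mu\|^2}=1,\qquad E_y\|\Pi_Ab\|^2=E_y\operatorname{tr}\Sigma.$$
Therefore $E_y\mathcal L_n^2\le e^{2K}$ and $E_y(-\log\mathcal L_n)\le3K$.

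The $L^2$ bound and the relative entropy bound both pass to $\mathcal F_\zeta$ as $n\to\infty$. Moreover $\mathcal E\in\mathcal F_\zeta$, because $\zeta=T$ on $\mathcal E$. The upper bound now follows from the Cauchy-Schwarz inequality. Restricting the relative entropy to the partition $\{\mathcal E,\mathcal E^c\}$ gives
$$P_y(\mathcal E)\log\frac1{Q(\mathcal E)}\le3K+\log2,$$
which proves the lower bound. $\square$

**3. The field along a ballistic path.** In this section and the next, we fix a unit vector $\ell$ and a number $\delta\in(0,r]$. Constants may depend on these and on the model. They do not depend on the scale parameters $j,k,m,J$.

An *$m$-ray* is a finite or infinite path $(\gamma_t)$ with steps in $S$, indexed from time $L=2^m$, such that $|\gamma_L|\le rL$ and $\gamma_t\cdot\ell\ge\delta t$ at all its times. Define
$$D_k=\{y\in\mathbb Z^d:\ y\cdot\ell\ge\delta2^{k-2},\ |y|\le r2^{k+2}\},$$
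$$q_{x,m}(f)=\sum_{k\ge m}\frac1{k4^k}\sum_{y\in x+D_k}f(y)^2.$$
Hardy's inequality (2.4) gives
$$q_{x,m}(f)\le\frac{C_1}m\|f\|^2. \tag{3.1}$$

**Lemma 2.** *There is an $m_0$ such that the following holds for $m\ge m_0$. Let $\gamma$ be an $m$-ray, and let $B$ be a finite subset of $\bigcup_t(\gamma_t+\Lambda)$. If $f\in H$ is harmonic on $\{y:y\cdot\ell>r\}$, then*
$$\|\Pi_Bf\|^2\le C\,q_{0,m}(f).$$

*Proof.* Take $m_0$ so large that $\delta2^{m_0-5}>r+1$. Let $B_k$ be the union of the sets $\gamma_t+\Lambda$ over $2^k\le t<2^{k+1}$, and put $R_k=\delta2^{k-3}$.

By (2.2) and (2.5), we have $h_{B_k}\le C/k$ at distance at least $R_k$ from $B_k$. Increase $m_0$ so that this is at most $1/2$. Then $\chi_k=(2h_{B_k}-1)^+$ equals $1$ on $B_k$, vanishes at distance at least $R_k$ from it, and satisfies
$$\|\chi_k\|^2\le4\operatorname{cap}(B_k)\le C2^{k(d-2)}/k.$$

Suppose that $y$ is an endpoint of an edge along which $\chi_k$ varies. Then the ball of radius $R_k$ about $y$ lies in $D_k$, where $f$ is harmonic. By (2.3),
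$$f(y)^2\le C2^{-kd}\sum_{z\in D_k}f(z)^2. \tag{3.2}$$

Let $\chi$ be the maximum of finitely many $\chi_k$, chosen so that $\chi=1$ on $B$. Then $\Pi_Bf=\Pi_B(f\chi)$. Expanding squares gives the ground state identity
$$\|f\chi\|^2=\langle f,f\chi^2\rangle+\frac1{2d}\sum_{\{y,z\}}f(y)f(z)(\chi(y)-\chi(z))^2.$$
The first term vanishes, because $f$ is harmonic on the finite support of $\chi$. In the second term, use $(\chi(y)-\chi(z))^2\le\sum_k(\chi_k(y)-\chi_k(z))^2$ and (3.2). We obtain
$$\|\Pi_Bf\|^2\le\|f\chi\|^2\le C\sum_{k\ge m}\frac{2^{k(d-2)}}k\,2^{-kd}\sum_{z\in D_k}f(z)^2=C\,q_{0,m}(f).\qquad\square$$

We increase $m_0$ once more, so that $CC_1/m_0\le1/2$ with $C$ as in Lemma 2.

To treat ergodic averages together with the velocity, fix a measurable function $F$ with finitely many values, and give the step at time $t$ the *label*
$$\xi_t=F\big((\eta_{X_t+y})_{y\in\Lambda}\big).$$
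It is $\mathcal F_{t+1}$-measurable. Let $\Theta_n=(X_{n+t}-X_n,\xi_{n+t})_{t\ge0}$ be the labeled trajectory after time $n$.

Let $\mathcal E$ be a measurable set of labeled $m$-rays with a common starting point $y$ and a common final time $T\le\infty$. We write $\Theta_n\in\mathcal E$ if the part of $\Theta_n$ between times $L$ and $T$ belongs to $\mathcal E$. We write $P[\mathcal E]$ for the annealed probability of $\mathcal E$ for a walk started from $y$ at time $L$.

Call $n$ a *record* if $X_t\cdot\ell\le X_n\cdot\ell$ for all $t\le n$. We measure what the walk knows about the region ahead of it by
$$I_{n,m}=q_{X_n,m}(u_n)+q_{X_n,m}(\sqrt{g_n}).$$
This is $\mathcal F_n$-measurable and decreases with $m$.

**Lemma 3.** *Let $m\ge m_0$, and let $\mathcal E$ be as above. On the event that $n$ is a record,*
$$P(\Theta_n\in\mathcal E\mid\mathcal F_n)\le e^{C(1+I_{n,m})}P[\mathcal E]^{1/2}. \tag{3.3}$$
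*If in addition $y=Lz$ for some $z\in S$, then*
$$P(\text{the next $L$ steps equal }z,\ \Theta_n\in\mathcal E\mid\mathcal F_n)\ge\kappa^L\exp\Big(-\frac{C(1+I_{n,m})}{P[\mathcal E]}\Big). \tag{3.4}$$

*Proof.* Condition on $\mathcal F_n$ and translate $X_n$ to the origin. Then $A=A_n$ lies in $\{x:x\cdot\ell\le r\}$, so Lemma 2 applies to every $f\in H_A$.

Let $B$ be a finite set explored along an $m$-ray. Lemma 2 and (3.1) give $\|\Pi_B\Pi_A\|^2\le1/2$. Lemma 2 and (2.1) give
$$\|\Pi_Bu_n\|^2+\operatorname{tr}(\Pi_B\Pi_A\Pi_B)=\|\Pi_Bu_n\|^2+\sum_i\|\Pi_Bf_i\|^2\le CI_{n,m}.$$

Apply the quenched Markov property after $L$ further steps. The quenched probability of those steps is at most $1$ in (3.3), and at least $\kappa^L$ in (3.4). The conditional average of the remaining factor is the probability $Q(\mathcal E)$ of Lemma 1. That lemma, with $K=C(1+I_{n,m})$, proves both bounds. $\square$

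Forced steps are used in a similar way in [6], to open a gap between past and future.

**4. The information carried by the walk.** We now bound $I_{n,m}$. Throughout this section, $J>m_0$ is an integer and $N=4^J$. Put $\rho_n=\max_{t\le n}|X_t|$. The first estimate holds at all records, whatever the shape of the past.

**Lemma 4.** *Let $m_0\le m\le J$. With probability at least $1-C/N$, every record $n$ with $\rho_n\le N^3$ satisfies $I_{n,m}\le C_2J/m$.*

*Proof.* Fix $x$ with $|x|\le N^3$, and let
$$A=\{z:\ |z|\le N^3+r,\ (z-x)\cdot\ell\le r\}.$$
For $y\in x+D_k$ with $k\geq m$, (2.1) and (2.2) give
$$g_A(y)\le C2^{-k(d-2)}\min(1,N^32^{-k}).$$
Hence the trace of the quadratic form $q_{x,m}$ on $H_A$ is
$$q_{x,m}(\sqrt{g_A})\le C\sum_{k\ge m}k^{-1}\min(1,2^{6J-k})\le CJ/m. \tag{4.1}$$
By (3.1), its eigenvalues $\mu_i$ are at most $C_1/m$. With $\lambda=m/(4C_1)$, we therefore have
$$E\,e^{\lambda q_{x,m}(\Pi_A\varphi)}=\prod_i(1-2\lambda\mu_i)^{-1/2}\le e^{2\lambda\sum_i\mu_i}\le e^{CJ}.$$

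Let $\zeta$ be the first $n$ with $A_{n+1}\not\subset A$. Then $u_{n\wedge\zeta}=E(\Pi_A\varphi\mid\mathcal F_{n\wedge\zeta})$. By Jensen's and Doob's inequalities,
$$P\Big(\sup_nq_{x,m}(u_{n\wedge\zeta})>C'J/m\Big)\le e^{CJ-C'J/(4C_1)}\le N^{-3d-1}$$
for a sufficiently large constant $C'$.

If $n$ is a record with $X_n=x$ and $\rho_n\le N^3$, then $n\le\zeta$ and $g_n\le g_A$. The lemma follows from (4.1) and a union bound over $x$. $\square$

The factor $J$ can be removed at most times whose recent past is ballistic. Call $n$ *$J$-exposed* if $\rho_n\le N^3$ and
$$(X_n-X_t)\cdot\ell\ge\delta\min(n-t,2^J)\qquad\text{for all }t\le n.$$
Exposed times are records.

**Lemma 5.** *There is an event $\mathcal G_J$ with $P(\mathcal G_J^c)\le C/N$ and the following property. For every stopping time $\tau$, there is an event $\mathcal W_{\tau,J}\in\mathcal F_{\tau+N}$ such that, on $\{\tau<\infty\}$,*
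$$P(\mathcal W_{\tau,J}^c\mid\mathcal F_\tau)\le CJ2^{-J},$$
*and, on $\{\tau<\infty\}\cap\mathcal G_J\cap\mathcal W_{\tau,J}$,*
$$\sum_{\substack{\tau+2^J\le n<\tau+N\\ n\ J\text{-exposed}}}I_{n,m_0}\le CN. \tag{4.2}$$

*Proof.* For $m_0\le j\le J$ and a large constant $C_3$, put
$$\sigma_j^2=C_3\Big(\frac{2^{-j(d-2)}}j+2^{-J(d-2)}\Big),\qquad\varepsilon_j=\frac{2^{j(d-2)}\sigma_j^2}j.$$
Then $\varepsilon_j\le C(j^{-2}+2^{j-J})$, so $\sum_{j}\varepsilon_j\le C$.

• *Variances.* Let $n$ be exposed, let $m_0\le k\le j\le J$, and let $y\in X_n+D_k$. Suppose that either $t\le n-2^j$, or $j=k$ and $t\le n$. We claim that
$$y'\notin A_t\quad\text{and}\quad g_t(y')\le\sigma_j^2\qquad\text{whenever }|y'-y|\le\delta2^{j-4}. \tag{4.3}$$

Indeed, let $t'<t$ and $z\in X_{t'}+\Lambda$. In both cases,
$$(y'-z)\cdot\ell\ge\delta2^{k-2}-r-\delta2^{j-4}+\delta\min(n-t',2^J)\ge c\big(2^j+\min(n-t',2^J)\big).$$
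Cover $A_t$ by pieces according to the age $n-t'$: ages at most $2^j$, ages in $(2^i,2^{i+1}]$ for $j\le i<J$, and ages greater than $2^J$.

By (2.2), a piece $Z$ contributes at most $\operatorname{cap}(Z)\max_{z\in Z}G(y',z)^2$ to the last sum in (2.1). By (2.5), this is at most $C2^{-j(d-2)}/j$ for the first piece, and at most $C2^{-i(d-2)}/i$ for the piece of index $i$. The oldest piece contributes at most $\max_{z\in Z}G(y',z)\le C2^{-J(d-2)}$. Summing these bounds proves (4.3).

• *The two events.* Let $\mathcal G_J$ be the intersection of the event of Lemma 4 for $m=J$ with the event that
$$u_t(y)^2\le CJ\sigma_J^2\quad\text{for all $t$ and all $|y|\le(1+2r)N^3$ with }g_t(y)\le\sigma_J^2. \tag{4.4}$$
If the constant in (4.4) is large, (2.6) and a union bound give $P(\mathcal G_J^c)\le C/N$.

For $m_0\le j<J$, a *$j$-block* is a time interval $[s,s+2^j]$ with $s=\tau+i2^j$ and $0\le i<N2^{-j}$. To it we attach
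$$W_{j,i}=\frac1{2^{jd}\sigma_j^2}\sum_{|y-X_s|\le9r2^j}\max\big\{(u_t(y)-u_s(y))^2:\ s\le t\le s+2^j,\ g_t(y)\le\sigma_j^2\big\},$$
with $\max\emptyset=0$. This variable is $\mathcal F_{s+2^j}$-measurable, and (2.6) gives $E(W_{j,i}^2\mid\mathcal F_s)\le C$.

Let $\mathcal W_{\tau,J}$ be the event that
$$\sum_iW_{j,i}\le CN2^{-j}\qquad\text{for all }m_0\le j<J, \tag{4.5}$$
with $C$ large. After subtracting conditional means, each sum has orthogonal increments. By Chebyshev's inequality, the condition for a given $j$ fails with conditional probability at most $C2^j/N\le C2^{-J}$. This gives the required bound for $\mathcal W_{\tau,J}$.

• *Conditional means.* Work on $\mathcal G_J\cap\mathcal W_{\tau,J}$, and let $n$ be one of the times in (4.2). Define
$$n_j=\tau+2^j\big(\lfloor(n-\tau)2^{-j}\rfloor-1\big).$$
Then $n_j\ge\tau$ and $2^j\le n-n_j<2^{j+1}$ for $j\le J$. Let $W_j(n)$ be the sum of the $W_{j,i}$ over the $j$-blocks that start in $(n-2^{j+2},n]$.

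For $m_0\le k<J$, write
$$u_n=(u_n-u_{n_k})+\sum_{j=k}^{J-1}(u_{n_j}-u_{n_{j+1}})+u_{n_J}.$$
The first difference is a sum of two increments over initial segments of $k$-blocks. The difference of index $j$ is a sum of at most two increments over $j$-blocks that end by time $n-2^j$. All these blocks are counted in the corresponding $W_j(n)$.

Fix $y\in X_n+D_k$, and consider one of these increments, $u_t-u_s$, at scale $j$. By (4.3), it is harmonic in the ball of radius $\delta2^{j-4}$ about $y$, and $g_t\le\sigma_j^2$ throughout that ball. The ball lies within distance $9r2^j$ of $X_s$. Hence (2.3) bounds the increment at $y$ by $C\sigma_j\sqrt{W_j(n)}$. The term $u_{n_J}(y)$ is controlled by (4.3) and (4.4). Thus
$$|u_n(y)|\le C\sum_{j=k}^{J-1}\sigma_j\sqrt{W_j(n)}+C\sqrt J\,\sigma_J,\qquad g_n(y)\le\sigma_k^2.$$

Since $|D_k|\le C2^{kd}$, it follows that
$$I_{n,m_0}\le I_{n,J}+C\sum_{k=m_0}^{J-1}\frac{2^{k(d-2)}}k\Big[\sigma_k^2+J\sigma_J^2+\Big(\sum_{j=k}^{J-1}\sigma_j\sqrt{W_j(n)}\Big)^2\Big].$$
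On $\mathcal G_J$ we have $I_{n,J}\le C_2$. The terms containing $\sigma_k^2$ and $J\sigma_J^2$ have a bounded sum. For the remaining term, note that
$$k^{-1/2}2^{k(d-2)/2}\sigma_j\le(1+j-k)^{1/2}\,2^{-(j-k)/2}\sqrt{\varepsilon_j},\qquad j\ge k.$$
Young's convolution inequality therefore gives
$$I_{n,m_0}\le C+C\sum_{j=m_0}^{J-1}\varepsilon_jW_j(n).$$

Each $j$-block enters $W_j(n)$ for at most $2^{j+2}$ values of $n$. By (4.5), $\sum_nW_j(n)\le CN$. Summing over $n$ proves (4.2). $\square$

**5. Ballistic behavior is absorbing.** We need a counting fact, which is a form of Pliss's lemma [16]. Let $\alpha\ge0$, and suppose that $(X_{\tau+n}-X_\tau)\cdot\ell\ge(\alpha+\delta)n$. Then
$$t\mapsto X_{\tau+t}\cdot\ell-\alpha t\ \text{ attains its running maximum at no fewer than $\delta n/r$ times in }[1,n]. \tag{5.1}$$
This holds because the running maximum gains at least $\delta n$ in total, and at most $r$ at each step.

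Put
$$Y_n=\Big(\frac{X_n}n,\ \frac1n\sum_{t<n}\xi_t\Big).$$
The next proposition plays the role of Zerner's argument [20] in the i.i.d. case.

**Proposition 1.** *Suppose that $P(\limsup X_n\cdot\ell/n>0)>0$. Then, with positive probability, $Y_n$ converges and $\lim X_n\cdot\ell/n>0$.*

*Proof.* Choose $\delta>0$ such that $\mathcal A=\{\limsup X_n\cdot\ell/n>3\delta\}$ has positive probability. For a constant $K$, call $n$ *marked* if
$$I_{n,m_0}\le K\qquad\text{and}\qquad(X_n-X_t)\cdot\ell\ge2\delta(n-t)\ \text{ for all }t\le n.$$

By the Borel-Cantelli lemma, almost surely (4.2) holds with $\tau=0$ for all large $J$. Suppose that $n$ is large and $X_n\cdot\ell\ge3\delta n$, and choose $N=4^J\in(n,4n]$. By (5.1), at least $\delta N/(5r)$ times in $[2^J,N)$ satisfy the second condition for a mark. These times are $J$-exposed, so by (4.2) at most $CN/K$ of them violate the first condition. We may therefore fix $K$ so that the marks have positive upper density, almost surely on $\mathcal A$.

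Next, let $m\ge m_0$, and let $\mathcal E$ be a set of labeled $m$-rays with a common starting point and a finite final time $T$. The event $\{n\text{ is marked},\ \Theta_n\in\mathcal E\}$ belongs to $\mathcal F_{n+T}$. Apply (3.3) and the strong law for bounded martingale differences along each residue class modulo $T$. Almost surely,
$$\limsup_{M\to\infty}\frac1M\#\{n<M:\ n\text{ is marked},\ \Theta_n\in\mathcal E\}\le e^{C(1+K)}P[\mathcal E]^{1/2}. \tag{5.2}$$
There are only countably many such $\mathcal E$. Fix a realization for which (5.2) holds for all of them and the marks have positive upper density.

The steps, labels and marks of this realization form a sequence in a finite alphabet. Take a weak limit $\nu$ of the empirical measures of its shifts, along a subsequence realizing the upper density. Then $\nu$ is shift-invariant, and the event $\mathcal M=\{\text{time $0$ is marked}\}$ has positive $\nu$-measure.

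Write $\gamma$ for the labeled path under $\nu$. A mark at time $t$ forces $\gamma_t\cdot\ell\ge2\delta t$, since this is a cylinder condition satisfied by every shift of our sequence. By the ergodic theorem, the averages of the steps and labels converge $\nu$-almost surely. By Poincaré recurrence, there are infinitely many marks, almost surely on $\mathcal M$. Hence $\lim\gamma_t\cdot\ell/t\ge2\delta$ on $\mathcal M$, and $(\gamma_t)_{t\ge2^m}$ is an $m$-ray for all large $m$.

By countable additivity and inner regularity, we can find $m\ge m_0$ and a compact set $\mathcal E$ of infinite labeled $m$-rays, with a common starting point, such that $\nu(\mathcal M\cap\mathcal E)>0$ and both averages converge on every element of $\mathcal E$.

Let $\mathcal E_T$ be the set of initial segments up to time $T$ of the elements of $\mathcal E$. It defines a cylinder event, so (5.2) gives
$$0<\nu(\mathcal M\cap\mathcal E)\le\nu(\mathcal M\cap\mathcal E_T)\le e^{C(1+K)}P[\mathcal E_T]^{1/2}.$$
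Since $\mathcal E$ is compact, $P[\mathcal E_T]\downarrow P[\mathcal E]$. Thus $P[\mathcal E]>0$, and translation invariance finishes the proof. $\square$

Call an event *asymptotic* if it is a shift-invariant event of the sequence $(X_{t+1}-X_t,\xi_t)_{t\ge0}$. By (1.1), $\rho_n\to\infty$ almost surely. Define
$$\mathcal R_\ell=\Big\{\limsup_{n\to\infty}\frac{X_n\cdot\ell}{\rho_n}>0\Big\}.$$
Since $\rho_n\le rn$, this event contains $\{\limsup X_n\cdot\ell/n>0\}$. It places no condition on how slowly the walk moves. The following result replaces Kalikow's zero-one law [11, 19].

**Proposition 2.** *Let $\mathcal T$ be an asymptotic event such that*
$$P\big(\mathcal T\cap\{\liminf X_n\cdot\ell/n>0\}\big)>0.$$
*Then $\mathcal T$ occurs almost surely on $\mathcal R_\ell$.*

*Proof.* There is a step $z\in S$ with $z\cdot\ell>0$. Choose $0<\delta\le z\cdot\ell/4$ and $b<\infty$ so that
$$p=P\big(\mathcal T\cap\{X_t\cdot\ell\ge2\delta t-b\text{ for all }t\}\big)>0.$$
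Let $m\geq m_0$ be such that $L=2^m\ge b/(2\delta)$. Consider the labeled paths that start from $Lz$ at time $L$, belong to $\mathcal T$, and satisfy $\gamma_t\cdot\ell\ge2\delta t$ for all $t\ge L$. They form a set $\mathcal E$ of $m$-rays with $P[\mathcal E]\ge p$. By (3.4), at every record $n$,
$$P\big(\mathcal T,\ (X_{n+t}-X_n)\cdot\ell\ge2\delta t\ \ \forall t\ge0\ \big|\ \mathcal F_n\big)\ge\kappa^{2^m}e^{-C_4(1+I_{n,m})}, \tag{5.3}$$
where $C_4$ does not depend on $m$. The same bound then holds at stopping times that are records.

Fix $m$ so large that $C_4C_2/m\le\frac12\log2$. Whenever $I_{n,m}\le C_2J/m$, the right side of (5.3) is at least $c2^{-J/2}$. This probability is small, but the walk will have $N=4^J$ attempts.

For $1\le i\le N$, let $\tau_i$ be the first time that $X_t\cdot\ell\ge2rNi$. These times are records when finite, and $\tau_{i+1}\ge\tau_i+N$. Call attempt $i$ *valid* if
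$$\tau_i<\infty,\qquad\rho_{\tau_i}\le N^3/2,\qquad I_{\tau_i,m}\le C_2J/m.$$
A valid attempt *succeeds* if $\mathcal W_{\tau_i,J}$ occurs and
$$(X_{\tau_i+N-1}-X_{\tau_i})\cdot\ell\ge2\delta(N-1).$$

Validity is known at time $\tau_i$, and success is known by time $\tau_{i+1}$. By (5.3) and Lemma 5, for large $J$ a valid attempt succeeds with conditional probability at least
$$c2^{-J/2}-CJ2^{-J}\ge2^{-J}.$$
The probability that all $N$ attempts are valid and none succeeds is therefore at most $\exp(-2^J)$.

Combine this with Lemmas 4 and 5 and the Borel-Cantelli lemma. Almost surely, for all large $J$, the event $\mathcal G_J$ occurs, and some attempt succeeds provided that
$$\tau_N<\infty\qquad\text{and}\qquad\rho_{\tau_N}\le N^3/2. \tag{5.4}$$

On $\mathcal R_\ell$, condition (5.4) holds for infinitely many $J$. Indeed, there is an $\varepsilon>0$ such that $X_n\cdot\ell\ge\varepsilon\rho_n$ infinitely often. For such an $n$, choose $J$ with $N^3/64<2\rho_n\le N^3$. If $n$ is large, then $X_n\cdot\ell\ge\varepsilon N^3/128\ge2rN^2$, so $\tau_N\le n$.

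Suppose that attempt $i$ succeeds. Since $\tau_i$ is a record and $N^3/2+rN\le N^3$, (5.1) with $\alpha=\delta$ gives at least $\delta(N-1)/r-2^J$ exposed times in $[\tau_i+2^J,\tau_i+N)$. By (4.2), one of them satisfies
$$I_{n,m}\le I_{n,m_0}\le C,$$
with $C$ independent of $J$. At that time, (5.3) bounds $P(\mathcal T\mid\mathcal F_n)$ below by a positive constant independent of $J$.

We have shown that $\limsup_nP(\mathcal T\mid\mathcal F_n)>0$ almost surely on $\mathcal R_\ell$. By Lévy's zero-one law, $\mathcal T$ occurs there. $\square$

**6. The law of large numbers.** Let $\Omega$ be the compact space of families, indexed by $\mathbb Z^d$, of probability vectors on $S$. Let $(\vartheta^x\omega)_y=\omega_{x+y}$. The environment seen from the particle is the Markov chain $(\vartheta^{X_n}\omega)_{n\geq0}$ on $\Omega$. We can now state the main result.

**Theorem 1.** *Let $d\ge3$ and assume (1.1).*

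1. *The limit $V=\lim_{n\to\infty}X_n/n$ exists $P$-almost surely.*
2. *There are a unit vector $e$ and constants $v_+,v_-\ge0$ such that $V\in\{v_+e,-v_-e\}$ almost surely.*
3. *Let $v\ne0$ satisfy $P(V=v)>0$. Almost surely on $\{V\ne v\}$, every limit point of $X_n/\max_{t\le n}|X_t|$ lies on the segment from $0$ to $-v/|v|$.*
4. *For each such $v$, the chain $(\vartheta^{X_n}\omega)$ has an invariant probability measure $\mathbb P_v$ such that, almost surely on $\{V=v\}$,*
$$\frac1n\sum_{t<n}\delta_{\vartheta^{X_t}\omega}\longrightarrow\mathbb P_v\quad\text{weakly},\qquad\text{and}\qquad v=\int\sum_{z\in S}z\,\omega_0(z)\,d\mathbb P_v.$$

*Proof.* Let $\ell$ satisfy $P(\limsup X_n\cdot\ell/n>0)>0$. By Propositions 1 and 2, almost surely on $\mathcal R_\ell$, the limit $Y=\lim Y_n$ exists and $\lim X_n\cdot\ell/n>0$.

Let $O$ be a Borel set with $P(Y\in O\mid\mathcal R_\ell)>0$. Proposition 2, applied to the event that $Y$ exists and lies in $O$, shows that this conditional probability is $1$. Hence
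$$Y\text{ exists and is almost surely constant on }\mathcal R_\ell. \tag{6.1}$$

• *Existence of $V$.* Apply (6.1) to each signed coordinate vector $\ell$ that satisfies its hypothesis. It gives convergence on the event that $\limsup X_n\cdot\ell/n>0$ for some signed coordinate vector. Off that event, $X_n/n\to0$. This proves part 1, and shows that $V$ takes finitely many values.

• *The other trajectories.* Let $v\ne0$ be a value of $V$. If $v\cdot\ell>0$, then $\{V=v\}\subset\mathcal R_\ell$. By (6.1), $V=v$ almost surely on $\mathcal R_\ell$.

Use this for a countable dense set of such $\ell$. Almost surely on $\{V\ne v\}$, each limit point $w$ of $X_n/\rho_n$ satisfies $w\cdot\ell\le0$ whenever $v\cdot\ell\ge0$. So $w$ is a non-positive multiple of $v$, and $|w|\le1$. This proves part 3.

• *The number of values.* If $v'\ne0$ is a second value, part 3 shows that it is a negative multiple of $v$. Apply part 3 to both $v$ and $v'$. On $\{V\notin\{v,v'\}\}$ we get $X_n/\rho_n\to0$. This is impossible, since $|X_n|=\rho_n$ infinitely often. Part 2 follows.

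• *The environment seen from the particle.* Let $f$ be a continuous local function on $\Omega$. Enlarging $r$ does not change the walk, so we may regard $f(\vartheta^x\omega)$ as a bounded measurable function of $(\eta_{x+y})_{y\in\Lambda}$. Approximate it uniformly by functions $F$ with finitely many values. Then (6.1) shows that $n^{-1}\sum_{t<n}f(\vartheta^{X_t}\omega)$ converges to a constant, almost surely on $\{V=v\}$. A countable dense family of such $f$ gives the deterministic weak limit $\mathbb P_v$.

Finally, the variables
$$f(\vartheta^{X_{t+1}}\omega)-\sum_z\omega_{X_t}(z)f(\vartheta^{X_t+z}\omega)\qquad\text{and}\qquad X_{t+1}-X_t-\sum_zz\,\omega_{X_t}(z)$$
are bounded martingale differences under $P_0^\omega$, so their averages tend to zero. The first gives the invariance of $\mathbb P_v$, and the second gives the formula for $v$. $\square$

**Corollary 1.** *(a) Suppose that there are linearly independent vectors $\ell_1,\dots,\ell_d$ such that $\inf_nX_n\cdot\ell_i>-\infty$ almost surely for each $i$. Then $V$ is deterministic.*

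*(b) Suppose that the annealed law of the walk is invariant under a group of linear isometries that leaves no line through the origin invariant. Then $V=0$ almost surely.*

*Proof.* (a) If $V$ has no non-zero value, there is nothing to prove. Otherwise let $v\ne0$ be a value. Then $v\cdot\ell_i\ge0$ for all $i$, with strict inequality for some $i$. On $\{V\ne v\}$, part 3 of Theorem 1 gives $X_n/|X_n|\to-v/|v|$ along the times at which $|X_n|=\rho_n$. For that $i$, the sequence $X_n\cdot\ell_i$ is then unbounded below. Hence $P(V\ne v)=0$.

(b) By part 2, a non-zero value of $V$ would span an invariant line. $\square$

**Remark 1.** Part (a) applies when the local drift has a uniformly positive component in some direction. It also applies under Kalikow's condition, which is open in $\ell$ and implies directional transience without any mixing assumption; see [11] and [17, Lemma 2].

The set $S$ need not generate $\mathbb Z^d$. Taking $S$ inside an open half-space gives a deterministic velocity for all directed walks satisfying (1.1). This includes directed walks on planar sections of the free field, as considered for large $d$ in [2], now for every $d\ge3$.

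**Remark 2.** The only case in which we do not show that $V$ is deterministic is the coexistence of a ballistic regime with a second regime in exactly the opposite direction. The zero-one laws of [14, 15] exclude this for finitely dependent environments. Their proofs use the independence of paths that stay apart, which fails for the free field.

## APPENDIX

*Proof of (2.5).* The set $Z$ is connected in the nearest-neighbor sense, and $|Z|\le C2^k$. If $d\ge4$, then
$$\operatorname{cap}(Z)\le|Z|\le C2^{k(d-2)}/k.$$

Let $d=3$ and $z\in Z$. List the points of $Z$ in order of their graph distance from $z$ within $Z$. The $i$-th point is at Euclidean distance less than $i$ from $z$. Therefore
$$\sum_{z'\in Z}G(z,z')\ge c\sum_{i\le|Z|}\frac1i\ge c\log(1+|Z|).$$
The equilibrium measure $e_Z$ has total mass $\operatorname{cap}(Z)$, and $\sum_ze_Z(z)G(z,z')=1$ for each $z'\in Z$. Summing over $z'$ gives
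$$\operatorname{cap}(Z)\le\frac{C|Z|}{\log(1+|Z|)}\le\frac{C2^k}k.\qquad\square$$
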